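# One bit is enough: a short proof of social learning with questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoenebeck, Su and Subramanian showed that Bayesian agents in the classical herding model learn the true state if each may ask her predecessor one suitably chosen yes/no question. We give a one-page proof, including incentive compatibility and almost sure convergence. The agents form blocks just long enough that unanimous contrary signals would overturn the public belief, and they pass along whether the block is still unanimous. One inequality shows that this is rational, and martingale convergence shows that it leads to learning. Separately, we find the exact order of the error probability of this scheme.

## 1. The theorem

We use the model of [1]. The state $\theta\in\{A,B\}$ is uniformly distributed. Given $\theta$, the signals $s_1,s_2,\ldots\in\{A,B\}$ are independent, and each equals $\theta$ with probability $p\in(1/2,1)$. Put
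$$q=1-p,\qquad \lambda=p/q>1.$$

Agent $n$ sees her signal $s_n$ and the history $H_n=(X_1,\dots,X_{n-1})$ of earlier actions. If $n\ge2$, she privately asks agent $n-1$ one yes/no question and receives a truthful answer $r_n$. Her information is then $I_n=(H_n,s_n,r_n)$. She chooses $X_n\in\{A,B\}$, earning 1 if $X_n=\theta$ and 0 otherwise. She takes the *Bayes action*: the more likely state given her information, or her own signal in case of a tie.

A *guidebook* is a commonly known rule that specifies the question as a function of $(n,H_n,s_n)$.

* It is *feasible* if each question can be answered from $I_{n-1}$.
* It is *incentive compatible* if, at each $(H_n,s_n)$ of positive probability, no other feasible question gives agent $n$ a higher expected payoff.

As in [1, Assumption 1], questions are free, and an indifferent agent asks the prescribed one.

**Theorem 1.** *For every $p\in(1/2,1)$ there is a feasible, incentive compatible guidebook of one-bit questions under which, almost surely, $X_n=\theta$ for all sufficiently large $n$. In particular, $\mathbb P(X_n=\theta\mid\theta)\to1$ in both states.*

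### Previous work

Without questions, the agents herd on the wrong action with positive probability (Banerjee [2]; Bikhchandani, Hirshleifer and Welch [3]). Learning is restored by signals of unbounded strength (Smith and Sørensen [4]), or by occasional non-Bayesian agents (see Peres, Rácz, Sly and Stuhl [5]). Tests for increasingly long runs give learning with finite memory when the decision rules need not be individually rational (Cover [6]; Drakopoulos, Ozdaglar and Tsitsiklis [7]).

Theorem 1 is due to Schoenebeck, Su and Subramanian [1, Theorem 1], who state the almost sure form at the end of their Section 4.1. Theirs is the only earlier proof I know of. Their guidebook uses five-state Markov chains and signal-dependent questions to detect two consecutive signals that agree with the cascade. Their analysis finds closed forms for the probabilities of stopping a cascade. It then bounds from both sides the growth of the gaps between agents who might stop it, and estimates two infinite products.

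### What is new

The contribution is a simpler proof. We keep the central design idea of [1]: agents who cannot benefit from a question relay information to the first agent who can. We simplify in two ways.

1. **A single agreeing signal preserves the cascade.** In the terminology of [1], the threshold is 1 rather than 2. The Markov chains reduce to one conjunction bit, and the incentive check reduces to counting signals.
2. **No growth estimate is needed.** While the public belief stays away from certainty, blocks have bounded length, so each block moves the belief by a definite amount. The standard martingale argument of social learning (see [4]) then applies directly. This replaces all the closed forms, growth bounds and infinite products.

The proof also gives slightly more than Theorem 1. The questions do not depend on the asker's signal, so a one-way, one-bit message suffices. The proof works unchanged for every nondegenerate prior.

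The only outside result used is Lévy's upward theorem [8, §14.2]: if the $\sigma$-fields $\mathcal F_k$ increase and generate $\mathcal F_\infty$, then $\mathbb P(E\mid\mathcal F_k)\to\mathbb P(E\mid\mathcal F_\infty)$ almost surely for each event $E$.

## 2. Proof of Theorem 1

### The guidebook

Divide the agents into consecutive blocks as follows. Suppose a block starts after the public history $h$. Let $a$ be the more likely state given $h$ (take $A$ in a tie), and let $b$ be the other state. Set
$$L=\frac{\mathbb P(\theta=b\mid h)}{\mathbb P(\theta=a\mid h)}\in(0,1],\qquad m=\min\{j\ge1: L\lambda^j\ge1\}.$$
The block consists of the next $m$ agents.

> **Questions.** The first agent of the block asks nothing (formally, a question with a constant answer). Every other agent asks: *"Are all the signals in this block, up to and including yours, equal to $b$?"*
>
> **Proposed actions.** Everyone plays $a$, except that the last agent plays $b$ if all $m$ signals equal $b$. Call this event an *upset*.

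The definition is recursive: $L$ is computed from the questions and proposed actions of earlier blocks. After histories of probability zero, nothing is asked.

From her own signal and the answer she received, each agent knows whether all signals in the block so far equal $b$. So the questions are feasible, and the proposed actions can be carried out.

Since $h$ is a function of earlier signals, later signals are independent of it given $\theta$. The actions of a block reveal exactly whether an upset occurred. The block therefore multiplies the public odds of $b$ against $a$ by
$$\lambda^m>1\quad\text{after an upset},\qquad\qquad \frac{1-p^m}{1-q^m}<1\quad\text{otherwise}.\tag{1}$$

### The agents are willing to follow it

Fix an agent $n$ and a history $H_n$, and assume inductively that the earlier agents follow the proposal. It suffices to find information $J$ that determines $I_{n-1}$ and $s_n$, and given which her proposed action $X_n$ is the Bayes action.

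Indeed, such a $J$ determines the answer to every feasible question, so no other question could earn her more. Also, $J$ determines $I_n$, which determines $X_n$ and $s_n$. Averaging the inequality $\mathbb P(\theta=X_n\mid J)\ge1/2$, which is strict when $X_n\ne s_n$, shows that $X_n$ is also the Bayes action given $I_n$.

Given $h$ and the next $j$ signals, of which $i$ equal $a$, the odds of $b$ are $L\lambda^{j-2i}$. By the minimality of $m$,
$$L\lambda^{j-2i}<1\qquad\text{whenever } m\ge2\text{ and } j-2i\le m-1.\tag{2}$$

**Case 1: agent $n$ comes immediately after a block of length at least 2 with no upset.** Let $h,a,b,L,m$ refer to that block. By (1) the odds of $b$ have fallen. So her own block has the same $a$ and has length at least 2, and her proposed action is $a$. Let $J$ consist of $h$, the $m$ signals of that block, and $s_n$. This determines $I_{n-1}$. Here $j=m+1$ and $i\ge1$, so by (2) the Bayes action is $a$.

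**Case 2: any other agent.** Let $h,a,b,L,m$ refer to her own block, in which she is the $j$th agent. Let $J$ consist of $h$ and the first $j$ signals of the block. Her predecessor, if any, is either in the same block or ends a block that had length 1 or was an upset. In the latter situation, all signals of that block can be read from $h$. Either way, $J$ determines $I_{n-1}$.

If $j=m$ and $i=0$, the odds of $b$ are $L\lambda^m\ge1$ and her signal is $b$, so the Bayes action is $b$. Otherwise the odds are below 1: this follows from (2) if $m\ge2$, and the odds are $L/\lambda$ if $m=1$. The Bayes action is then $a$. Both agree with the proposal.

So the guidebook is incentive compatible, and Bayesian agents take the proposed actions.

### The agents learn

Let $\mathcal F_k$ be generated by the public history at the start of block $k$. By Lévy's theorem, almost surely
$$\mu_k:=\mathbb P(\theta=A\mid\mathcal F_k)\longrightarrow\mu:=\mathbb P(\theta=A\mid\mathcal F_\infty).$$

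Suppose that along some sample path $\mu_k$ converges to a point of $(0,1)$. Then the ratios of consecutive odds $\mu_k/(1-\mu_k)$ tend to 1. But $L$ stays bounded away from 0, so the block lengths are bounded. By (1), these ratios then lie in a finite set that does not contain 1, a contradiction.

Hence $\mu\in\{0,1\}$ almost surely. Since
$$\mathbb E\big[(\mathbf 1_{\{\theta=A\}}-\mu)^2\big]=\mathbb E[\mu(1-\mu)]=0,$$
we have $\mu=\mathbf 1_{\{\theta=A\}}$ almost surely.

Thus, from some block on, the public belief strictly favours $\theta$ at both the start and the end of each block. In these blocks $a=\theta$. They contain no upset, because an upset leaves $b$ at least as likely as $a$. So all their agents play $\theta$. Bounded convergence gives $\mathbb P(X_n=\theta\mid\theta)\to1$ in both states. $\blacksquare$

## 3. Supplement: the speed of learning

This section is not needed for Theorem 1. The distribution of the learning time is raised as future work in [1]. For our guidebook, with the uniform prior, its tail can be found up to constant factors.

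Let $T$ be the index of the last agent who errs, with $T=0$ if none does. Write $\asymp$ for equality up to positive factors depending only on $p$. Put
$$\kappa=\frac{\log(p/q)}{\log(1/p)},\qquad f(n)=\Big(\frac{1+\log n}{n}\Big)^{\kappa}.$$

**Theorem 2.** *Under the guidebook of Section 2,*
$$\mathbb P(X_n\ne\theta)\asymp\mathbb P(T\ge n)\asymp f(n).$$
*In particular, $\mathbb E T<\infty$ if and only if $p>(\sqrt5-1)/2$.*

*Proof.* Cut the sequence of blocks after each upset, and call the pieces *reigns*. By (1), $a$ is constant within a reign. An upset leaves odds $L\lambda^m\in[1,\lambda]$, so every reign starts with $L\in[1/\lambda,1]$ and a block of length 1.

*The odds within a reign.* Follow a reign along the history with no upset, and put $d=\log_\lambda(1/L)$. A block has length $m=\max(1,\lceil d\rceil)$ and increases $d$ by
$$\delta_m=\log_\lambda\frac{1-q^m}{1-p^m}\asymp p^m.$$
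Here $\delta_m\le1$, because the fraction equals $\lambda\sum_{i<m}q^i\big/\sum_{i<m}p^i$.

The number of blocks of length $m$ is therefore at most $1+1/\delta_m$. For $m\ge3$ it is at least $(1-\delta_{m-1})/\delta_m$. So the blocks of length at most $m$ contain $\asymp mp^{-m}$ agents in total.

If the $t$th agent of the reign lies in a block of length $m$, it follows that $t\asymp mp^{-m}$, and hence $p^m\asymp(1+\log t)/t$. That block has
$$L\asymp\lambda^{-m}=p^{\kappa m}\asymp f(t).\tag{3}$$

*Lower bound.* Condition on the history at the start of agent $n$'s block. She errs if $\theta=b$ and $s_n=a$, which has probability $qL/(1+L)\ge qL/2$. Her position in her reign is at most $n$, and $f$ is decreasing. So (3) gives $\mathbb P(X_n\ne\theta)\ge cf(n)$ for some $c=c(p)>0$.

*Upper bound.* When a reign ends, $b$ has posterior probability at least $1/2$. So at the start of any block,
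$$\mathbb P(\text{the current reign ever ends}\mid h)\le2\,\mathbb P(\theta=b\mid h)=\frac{2L}{1+L}.\tag{4}$$
Conditionally on the history before a reign, this has two consequences.

* The reign is finite with probability at most $\rho=\frac12+q<1$. Indeed, it survives its first block with probability at least $1/2$. After that $L\le1/\lambda$, so the bound in (4) is at most $2q$.
* By (3) and (4), the probability that the reign is finite and has at least $t$ agents is at most $Cf(t)$, where $C=C(p)$.

By Section 2, almost surely there is a final, infinite reign, and it contains no errors. So if $T\ge n$, the finite reigns contain at least $n$ agents in total. Since $\sum_j1/(2j^2)<1$, for some $j$ the $j$th reign is finite and has at least $n/(2j^2)$ agents. Therefore
$$\mathbb P(T\ge n)\le\sum_{j\ge1}\rho^{j-1}\,Cf\big(\lceil n/(2j^2)\rceil\big)\le Cf(n)\sum_{j\ge1}\rho^{j-1}(2j^2)^\kappa,$$
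and the last series converges. Since $\mathbb P(X_n\ne\theta)\le\mathbb P(T\ge n)$, both estimates follow.

Finally, $\mathbb ET\asymp\sum_n f(n)$ is finite exactly when $\kappa>1$. This is equivalent to $p^2>1-p$, that is, to $p>(\sqrt5-1)/2$. $\blacksquare$
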